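# Rigid saturated ideals from a forest of cardinals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Eskew's theorem that, consistently with GCH, there are rigid saturated ideals on $\mathcal P_\kappa\lambda$ whenever $\kappa$ is the successor of a regular cardinal and $\lambda\ge\kappa$ is regular. The proof rests on one explicit poset of partial functions, ordered by reverse inclusion, which both codes its own generic filter and absorbs its own later copies.

## 1. Introduction

A Boolean algebra is *rigid* if it has no nontrivial automorphism. We prove the main theorem of Eskew's *More rigid ideals* [3], in the following form.

**Theorem 1.** *Suppose $\theta$ is huge. Then in some forcing extension $\theta$ is inaccessible, and $V_\theta$ satisfies ZFC, GCH and the following statement. For all regular $\kappa\le\lambda$ such that $\kappa=\mu^+$ with $\mu$ regular, there is a normal, fine, $\kappa$-complete ideal $I$ on $\mathcal P_\kappa\lambda$ such that $\mathcal P(\mathcal P_\kappa\lambda)/I$ is rigid, is $\lambda^+$-c.c., and has a $\mu$-closed dense subset.*

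### Previous work

Cody and Eskew [1] obtained, with GCH, a rigid saturated ideal on the successor of a given uncountable regular cardinal. Eskew [3] then proved Theorem 1, and I know of no other proof. The simple constructions of saturated ideals by Shioya [11] and Eskew [4] do not address rigidity. The dense ideals of Eskew and Hayut [5] have homogeneous quotients.

The proof in [3] has three main parts.

1. A rigid collapse is built as the limit of an $\omega$-step iteration of products of Lévy collapses, each step coding the preceding generic. Its order is defined through the forcing relation, and its closure and restriction maps need separate inductive proofs.
2. Absorption is a composition of four projections. It uses termspace forcing, a lemma of Shioya applied under GCH, and the uniqueness theorem for the Lévy collapse.
3. The quotient algebra is identified using an embedding generated by a tower of measures, a generic ultrapower and a factor map.

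### What is new

The new ingredient is the poset $P(\rho,\delta)$ of Section 2. Its conditions label a fixed forest of inaccessible cardinals, and the label of a node determines which children may be labelled.

- No coding iteration is needed. Infima are unions, and the restriction maps are ordinary restrictions of functions.
- The poset absorbs its later copies by one explicit map: read each label as a name for an ordinal no larger than itself, and discard the nodes that are no longer permitted. None of the three tools in part 2 is needed, nor is GCH in the ground model.

We also replace part 3 by writing down, for each condition of the quotient forcing, a subset of $\mathcal P_\kappa\lambda$ that represents it. All regular $\lambda$ are treated alike. Section 5 recovers the rigid collapse theorem of [3] as well. We do not treat the separate result of [3] in which $\kappa$ is the successor of a singular cardinal.

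Several ideas are borrowed. Self-coding goes back to McAloon [10]. The splitting property in Lemma 3 and its analysis by $\Delta$-systems are Eskew's, as is the device of multiplying by a small Lévy collapse [3]. Reading ordinals as names follows Laver and Shioya (see [4, 11]). The construction in §4.3 is Kunen's [9], with Magidor's partial master conditions (see [6, §7.11]).

### Standard facts

We use textbook facts on small forcing and full-support iterations, together with the following (see [2, 7] for the first two). "$\mu$-closed" refers to descending sequences of length less than $\mu$.

**(S1)** A *projection* $\sigma:P\to T$ is an order-preserving, top-preserving map such that whenever $t\le\sigma(p)$, there is $p'\le p$ with $\sigma(p')\le t$. If $H\subseteq T$ is generic and $F\subseteq\sigma^{-1}[H]$ is generic over $V[H]$, then $F$ is $P$-generic over $V$ and $\sigma[F]$ generates $H$. If $\delta$ is regular and $P$ is $\delta$-c.c., then $\sigma^{-1}[H]$ is $\delta$-c.c. in $V[H]$.

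**(S2)** Let $j:V\to M$ be elementary. If $G\subseteq P$ and $K\subseteq j(P)$ are generic over $V$ and $j[G]\subseteq K$, then $j$ extends to $V[G]\to M[K]$ with $j(G)=K$. If $\delta$ is regular, $M^{<\delta}\subseteq M$ and $j(P)$ is $\delta$-c.c. in $V$, then $M[K]$ is closed under ${<}\delta$-sequences in $V[K]$.

**(S3)** Write $\kappa\to\delta$ if there is an elementary $j:V\to M$ with critical point $\kappa$ such that $j(\kappa)=\delta$ and $M^{<\delta}\subseteq M$. By the ultrafilter characterization of almost hugeness [8, Theorem 24.11], this relation depends only on $V_{\delta+1}$.

## 2. The forcing

### The forest

Call the inaccessible cardinals *nodes*, and list them in increasing order as $n_0,n_1,\dots$. If $\alpha$ is the Gödel code of a triple $(\nu,\xi,\eta)$, where $\nu$ is a node and $\xi<\nu$, declare $x=n_{\alpha+1}$ to be a *child* of $\nu$ with *threshold* $\xi$. We write $x^-=\nu$ and $t(x)=\xi$. All other nodes are *roots*. Since $x^-<x$, each node has finitely many ancestors and lies in the tree of a unique root.

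We use only the following properties of this forest. If $\delta$ is Mahlo, then:

- there are $\delta$ many roots below $\delta$;
- each node $\nu<\delta$ has $\delta$ many children below $\delta$ of each threshold $\xi<\nu$;
- the forest below $\delta$ is uniformly definable over $V_\delta$.

**Definition.** For a root $\rho$ and an ordinal $\delta$, let $P(\rho,\delta)$ be the set of functions $p$ with the following properties, ordered by reverse inclusion.

- **(P1)** $\operatorname{dom}p$ is a set of nodes in $[\rho,\delta)$ closed under taking parents, and $p(x)<x$ for all $x\in\operatorname{dom}p$.
- **(P2)** For every node $\nu\ge\rho$, the set $\operatorname{dom}p$ contains fewer than $\nu$ ordinals below $\nu$ and fewer than $\nu$ children of $\nu$.
- **(P3)** $t(x)\le p(x^-)$ for every $x\in\operatorname{dom}p$ that is not a root.

The forest is fixed once and for all. We shall also form $P(\rho,\delta)$ in extensions by forcing of size less than $\rho$. The lemmas of this section hold over such extensions, with the same proofs.

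For the rest of the section, $\delta>\rho$ is Mahlo and $P=P(\rho,\delta)$. By (P2), $P\subseteq V_\delta$.

**Lemma 2.**

(a) *A union of fewer than $\rho$ conditions is a condition, provided it is a function. In particular, $P$ is $\rho$-closed, and two conditions are compatible iff they agree on their common domain.*

(b) *For $\alpha<\delta$, the map $p\mapsto p{\restriction}\alpha$ is a projection onto $P(\rho,\alpha)$.*

(c) *Given conditions $q_\alpha$ for $\alpha<\delta$, there are an unbounded $E\subseteq\delta$ and a condition $r$ such that $q_\alpha{\restriction}\alpha=r$ and $\operatorname{dom}q_\alpha\subseteq\beta$ for all $\alpha<\beta$ in $E$. Hence $C\times P$ is $\delta$-c.c. whenever $|C|<\delta$.*

(d) *Let $K\subseteq P$ be generic and $g=\bigcup K$. Then $K=\{p\in P:p\subseteq g\}$, and for each $\nu\in\operatorname{dom}g$, the value $g(\nu)$ is the largest threshold of a child of $\nu$ in $\operatorname{dom}g$. Moreover, $\delta=\rho^+$ in $V[K]$.*

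*Proof.* Part (a) holds because nodes are regular. For (b), if $q\in P(\rho,\alpha)$ extends $p{\restriction}\alpha$, then $p\cup q$ is a condition whose restriction to $\alpha$ is $q$.

For (c), (P2) gives $q_\alpha{\restriction}\alpha\in V_\alpha$ for every inaccessible $\alpha\in(\rho,\delta)$. By Fodor's lemma this restriction is constant on a stationary set. Thin out that set to obtain $E$. The conditions indexed by $E$ are pairwise compatible by (a), and the chain condition follows.

For (d), a condition contained in $g$ is compatible with every member of $K$, so it belongs to $K$. By density, a child $x<\delta$ of $\nu\in\operatorname{dom}g$ is in $\operatorname{dom}g$ iff $t(x)\le g(\nu)$. Also $\rho\in\operatorname{dom}g$. Given $\gamma<\delta$, choose in $V$ a set of $\rho$ children of $\rho$ in $(\gamma,\delta)$ with threshold $g(\rho)$. A condition labels fewer than $\rho$ of them, so by density $g$ takes every value below $\gamma$ on this set. Together with (a) and (c), this gives $\delta=\rho^+$. ∎

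Thus $\operatorname{dom}g$ determines $K$. We next show that the extension determines $\operatorname{dom}g$. Consider the following statement, whose parameters lie in $V$.

> $\Phi(\nu)$: There is an unbounded $X\subseteq\delta$ such that for every $a\in([\delta]^\nu)^V$ and every $V$-cardinal $\chi<\nu$, some $b\in([a]^\chi)^V$ is disjoint from $X$.

**Lemma 3 (coding).** *Let $K\subseteq P$ be generic, let $g=\bigcup K$, and let $N$ be an extension of $V[K]$ by forcing of size less than $\delta$. A node $\nu\in(\rho,\delta)$ belongs to $\operatorname{dom}g$ iff $N\models\Phi(\nu)$. Hence $K$ is determined by $V$ and $N$.*

*Proof.* Every unbounded subset of $\delta$ in $N$ has an unbounded subset in $V[K]$, and an unbounded subset of a witness to $\Phi(\nu)$ is again a witness. So we may assume $N=V[K]$.

Suppose $\nu\in\operatorname{dom}p_0$ for some $p_0\in K$. Let $Y$ be the set of children of $\nu$ below $\delta$ with threshold $p_0(\nu)$, and let
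$$X=\{x\in Y:g(x)=0\}.$$
By density, $X$ is unbounded. Given $a$, $\chi$ and $p\supseteq p_0$, choose $b\subseteq a\setminus(Y\cap\operatorname{dom}p)$ of size $\chi$, using (P2). Extending $p$ by the value $1$ on $b\cap Y$ gives a condition forcing $b\cap X=\emptyset$. So $X$ witnesses $\Phi(\nu)$.

For the converse, suppose some $p_0$ forces that $\nu\notin\operatorname{dom}\dot g$ and that $\dot X$ witnesses $\Phi(\nu)$. For each $\alpha<\delta$, choose $q_\alpha\supseteq p_0$ and $\gamma_\alpha\ge\alpha$ with $q_\alpha\Vdash\gamma_\alpha\in\dot X$. Take $E$ and $r$ as in Lemma 2(c). Then $r\supseteq p_0$, so $\nu\notin\operatorname{dom}r$. Shrink $E$ to a set of size $\nu$, lying above $\nu$, on which the $\gamma_\alpha$ are distinct. The sets $\operatorname{dom}q_\alpha\setminus\operatorname{dom}r$, for $\alpha\in E$, are pairwise disjoint and lie above $\nu$.

Fix an infinite cardinal $\chi<\nu$ with $\operatorname{dom}r\cap\nu\subseteq\chi$. Call a node *low* if it is not in $\operatorname{dom}r$ and has a parent below $\chi$. By (P2), each condition labels at most $\chi$ low nodes. Obtain $q'_\alpha$ from $q_\alpha$ by deleting the low nodes and their descendants. Then $q'_\alpha$ is a condition extending $r$.

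We claim that $s=\bigcup_{\alpha\in E}q'_\alpha$ is a condition. Only (P2) needs checking. At a node $y>\nu$ it holds because $|E|<y$. At a node $y\le\nu$ we have $\operatorname{dom}s\cap y\subseteq\operatorname{dom}r$. If such a $y$ has a child in $\operatorname{dom}s$, then $y\in\operatorname{dom}r$, so $y<\chi$. The child is not low, so it too belongs to $\operatorname{dom}r$. This proves the claim.

Since $s\supseteq p_0$, there are $w\supseteq s$ and $b\subseteq\{\gamma_\alpha:\alpha\in E\}$ of size $\chi^+<\nu$ such that $w\Vdash b\cap\dot X=\emptyset$. As $w$ labels at most $\chi$ low nodes, there is $\alpha\in E$ with $\gamma_\alpha\in b$ such that $w$ and $q_\alpha$ label no common low node. Since $\operatorname{dom}w$ is closed under parents, it contains none of the nodes deleted from $q_\alpha$. Hence $w\cup q_\alpha$ is a condition. It forces $\gamma_\alpha\in b\cap\dot X$, a contradiction. ∎

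The next lemma is the reason for using an inequality in (P3).

**Lemma 4 (absorption).** *Let $G$ be generic for a poset $A$ with $|A|<\rho$. In $V[G]$ there is a projection*
$$e:P(\rho,\delta)^V\longrightarrow P(\rho,\delta)^{V[G]}$$
*such that $e(\bigcup D)=\bigcup e[D]$ whenever $D\subseteq P(\rho,\delta)^V$ and $\bigcup D\in P(\rho,\delta)^V$.*

*Proof.* If $u$ satisfies (P1) and (P2), let $u^\circ$ be the largest condition contained in $u$. It is obtained by deleting the nodes that violate (P3), together with their descendants.

Each node $x\in[\rho,\delta)$ satisfies $x^{|A|}=x$. So in $V$ we can list the $A$-names for ordinals below $x$, up to forced equality, as $\langle\tau^x_\gamma:\gamma<x\rangle$, with each name occurring unboundedly often. For $u\in V$ satisfying (P1) and (P2), define $\bar u$ on $\operatorname{dom}u$ by
$$\bar u(x)=\min\bigl\{u(x),\,(\tau^x_{u(x)})^G\bigr\}.$$
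Put $e(p)=(\bar p)^\circ$. Whether $x\in\operatorname{dom}e(p)$, and the value there, depend only on the values of $p$ at $x$ and its ancestors. So $e$ preserves order and unions, and $e(\emptyset)=\emptyset$.

Now let $q\supseteq e(p)$ be a condition in $V[G]$. We first check, by induction on $x$, that every $x\in\operatorname{dom}q\cap\operatorname{dom}p$ lies in $\operatorname{dom}e(p)$. This is clear for roots. Otherwise $x^-\in\operatorname{dom}e(p)$ by induction, and $t(x)\le q(x^-)=\bar p(x^-)$, as required. Thus $q$ and $\bar p$ agree on their common domain.

Let $\dot q$ be a name for $q$ that is forced to be a condition, and put
$$d=\operatorname{dom}p\ \cup\ \bigcup_{a\in A}\{x:a\Vdash x\in\operatorname{dom}\dot q\}.$$
This is a union in $V$ of fewer than $\rho$ sets that meet the requirements on domains in (P1) and (P2), so $d$ meets them too. In $V$, extend $p$ to a function $u$ on $d$ as follows. For $x\in d\setminus\operatorname{dom}p$, let $\tau$ name $\dot q(x)$, with value $0$ if this is undefined. The possible values of $\tau$ are bounded in $x$. Choose $u(x)<x$ above all of them such that $\Vdash\tau^x_{u(x)}=\tau$. Then $q\subseteq\bar u$.

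Let $p'=u^\circ\in V$. Then $p'\supseteq p$. For every non-root $x\in\operatorname{dom}q$,
$$t(x)\le q(x^-)=\bar u(x^-)\le u(x^-).$$
As $\operatorname{dom}q$ is closed under parents, it follows that $\operatorname{dom}q\subseteq\operatorname{dom}p'$. So $q$ is a condition contained in $\overline{p'}$, and therefore $q\subseteq e(p')$. ∎

## 3. The model

Let $J$ be a huge embedding with critical point $\theta$, and let $\mathcal U$ be the normal measure derived from it. The target model contains $V_{J(\theta)+1}$, so by (S3) it satisfies $\theta\to J(\theta)$. Hence $\{\kappa<\theta:\kappa\to\theta\}\in\mathcal U$. For each $\kappa$ in this set, the target model also satisfies $\kappa\to\theta$, so $\{\delta<\theta:\kappa\to\delta\}\in\mathcal U$.

By $\theta$-completeness we can therefore choose measurable cardinals $\kappa_i<\theta$, for $i<\theta$, such that
$$\kappa_{<i}:=\sup_{l<i}\kappa_l<\kappa_i\qquad\text{and}\qquad \kappa_i\to\kappa_k\ \text{ whenever } i<k.$$
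Let $\rho_i$ be the least root above $\kappa_{<i}$. Then $\rho_i<\kappa_i$.

Force with the full-support iteration of length $\theta$ whose $i$-th iterand is
$$\operatorname{Col}(\mu_i,\rho_i)\times P(\rho_i,\kappa_i).$$
Both factors are computed in the model $W_i$ given by the first $i$ stages, and $\mu_i$ is the least infinite regular cardinal $\ge\kappa_{<i}$ in $W_i$. We identify equivalent conditions and use names of least rank. By induction, the first $i$ stages have size at most $2^{\kappa_{<i}}$ and lie in $V_{\rho_i}$. In particular $\mu_i<\rho_i$, and Section 2 applies over $W_i$.

Each iterand from stage $i$ on is closed under directed unions of size less than $\mu_i$. So in $W_i$, any segment of the iteration beginning at $i$ has infima for directed sets of size less than $\mu_i$, given by coordinatewise unions. In particular, $W_\theta$ is a $\mu_i$-closed extension of $W_i$.

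**Lemma 5.** *In $W_\theta$, the cardinal $\theta$ is inaccessible and GCH holds below it. The infinite regular cardinals below $\theta$ are exactly the $\mu_i$, and $\mu_i^+=\kappa_i=\mu_{i+1}$.*

*Proof.* The $i$-th iterand is $\kappa_i$-c.c., has size $\kappa_i$, and collapses every ordinal below $\kappa_i$ to size at most $\mu_i$. By the closure of the tails, $\mu_i$ remains regular, and $2^{\mu_i}=\mu_i^+=\kappa_i=\mu_{i+1}$ in $W_\theta$.

Let $\eta<\theta$ be any other infinite cardinal of $W_\theta$, and let $i$ be least with $\eta<\kappa_i$. Then $\kappa_{<i}\le\eta<\mu_i$. By the definition of $\mu_i$, the cardinal $\eta$ is singular and $\eta^+=\mu_i$. All subsets of $\eta$ lie in $W_i$, where there are fewer than $\rho_i$ of them. So $2^\eta=\mu_i$ in $W_\theta$.

Finally, each sequence of ordinals of length less than $\theta$ lies in some $W_i$ with $i<\theta$. So $\theta$ remains regular, and hence inaccessible. ∎

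## 4. The ideals

Fix $\mu,\kappa,\lambda<\theta$ in $W_\theta$ as in Theorem 1. By Lemma 5 there are $i<k$ with $\mu=\mu_i$, $\kappa=\kappa_i$ and $\lambda=\mu_k$. Put
$$\delta=\kappa_k=\lambda^+,\qquad \rho=\rho_i,\qquad \rho'=\rho_k,\qquad W=W_{k+1}.$$
Thus $\mu<\rho<\kappa\le\lambda<\rho'<\delta$. We construct the ideal in $W$, and then check that the rest of the iteration preserves its properties.

### 4.1. Notation

Let $P=P(\rho,\delta)^{W_i}$. Write $W_{i+1}=W_i[c\times G]$, where $c\subseteq\operatorname{Col}(\mu,\rho)$ and $G\subseteq P(\rho,\kappa)^{W_i}$.

Work in $W_{i+1}$. Let $R$ be the part of the iteration strictly between stages $i$ and $k$, which is trivial if $k=i+1$. Put
$$S=R*\dot{\operatorname{Col}}(\dot\mu_k,\rho'),\qquad T=R*\bigl(\dot{\operatorname{Col}}(\dot\mu_k,\rho')\times\dot P(\rho',\delta)\bigr).$$
Then $|S|<\delta$, the poset $T$ is $\delta$-c.c., and $W=W_{i+1}[H]$ for a generic $H\subseteq T$. We write elements of $T$ as pairs $(s,\dot q)$, where $s\in S$ and $\dot q$ is an $R$-name.

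For $\alpha<\delta$, put $(s,\dot q){\restriction}\alpha=(s,\dot q{\restriction}\alpha)$, and let $T_\alpha$ be the set of these restrictions. The $T_\alpha$ are complete suborders of $T$ of size less than $\delta$, and their union is $T$. Restriction commutes with infima of directed sets of size less than $\kappa$, because these infima are coordinatewise unions. We also have:

$(*)$ *Let $m\in T_\beta$, and let $D\subseteq T_\beta$ be directed with $|D|<\kappa$. Suppose that for each $d\in D$ there is $\alpha$ with $d\in T_\alpha$ and $d\le m{\restriction}\alpha$. Then $D\cup\{m\}$ has a lower bound in $T_\beta$.*

This is trivial if $D=\emptyset$. Otherwise, the $R$-part of $\inf D$ forces the last coordinate of each $d\in D$ to agree with that of $m$ on their common domain. Adding the last coordinate of $m$ to that of $\inf D$ gives the lower bound.

### 4.2. The quotient forcing

We define a projection onto $T$, still working in $W_{i+1}$. The trees with root at least $\rho'$ will absorb the last coordinate, and $\rho$ many children of $\rho$ will absorb $S$.

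Fix $\zeta$ with $\max(\kappa,|S|)\le\zeta<\delta$. Fix a list $\langle s_\gamma:\gamma<\delta\rangle$ of $S$ in which every element occurs before $\zeta$. Let $\langle x_\xi:\xi<\rho\rangle\in V$ list the first $\rho$ children of $\rho$ above $\zeta$ with threshold $0$. Put
$$P^*=\bigl\{p\in P:\ p{\restriction}\kappa\in G,\ \ \rho\in\operatorname{dom}p,\ \ \{\xi:x_\xi\in\operatorname{dom}p\}\text{ is an ordinal}\bigr\}.$$
Call this ordinal $\ell(p)$. By (P2), a condition in $P$ labels only boundedly many of the $x_\xi$. So $\ell(p)<\rho$, and $P^*$ is dense in the quotient $\{p\in P:p{\restriction}\kappa\in G\}$.

For $p\in P^*$, define a descending sequence $\langle b_\xi:\xi\le\ell(p)\rangle$ in $S$. Start with $b_0=1$ and take infima at limits. Let $b_{\xi+1}=s_{p(x_\xi)}$ if this is below $b_\xi$, and let $b_{\xi+1}=b_\xi$ otherwise. Put $s(p)=b_{\ell(p)}$.

Let $p^\uparrow\in P(\rho',\delta)^{W_i}$ be the restriction of $p$ to the trees with root at least $\rho'$. Stages $i$ up to, but not including, $k$ form a forcing of size less than $\rho'$ over $W_i$. So Lemma 4 gives an $R$-name $\dot e$ for a union-preserving projection from $P(\rho',\delta)^{W_i}$ to $\dot P(\rho',\delta)$. Define
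$$\sigma:P^*\to T,\qquad \sigma(p)=\bigl(s(p),\dot e(p^\uparrow)\bigr).$$

The map $\sigma$ preserves order and the top element. To see that it is a projection, let $(s,\dot q)\le\sigma(p)$. Since $\dot e$ names a projection, we can find $s'\le s$ and $p'\supseteq p^\uparrow$ in $P(\rho',\delta)^{W_i}$ such that the $R$-part of $s'$ forces $\dot e(p')\supseteq\dot q$. Choose $\gamma<\zeta$ with $s_\gamma=s'$. Then
$$p''=p\cup p'\cup\{(x_{\ell(p)},\gamma)\}$$
belongs to $P^*$, and $\sigma(p'')=(s',\dot e(p'))\le(s,\dot q)$.

In $W$, let $Q=\sigma^{-1}[H]$, and let $B$ be its Boolean completion. By (S1) and Lemma 2(b), a generic $F\subseteq Q$ generates a filter $K\subseteq P$, generic over $W_i[c]$, such that
$$G\subseteq K,\qquad F=K\cap Q,\qquad W[F]=W_i[c\times K].\tag{1}$$

**Lemma 6.** *In $W$, the algebra $B$ is $\delta$-c.c. and rigid, and the image of $Q$ in $B$ is $\mu$-closed.*

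*Proof.* The chain condition follows from Lemma 2(c) and (S1).

A nontrivial automorphism of $B$ moves some nonzero element to a disjoint one. It therefore yields distinct generics $F,F'\subseteq Q$ with $W[F]=W[F']$. By (1), the corresponding filters $K\ne K'$ satisfy $W_i[K][c]=W_i[K'][c]$. This contradicts Lemma 3, applied over $W_i$.

For closure, it suffices to show that $\bigcup D\in Q$ whenever $D\subseteq Q$ is nonempty, pairwise compatible, and of size less than $\mu$. Such a $D$ lies in $W_i$, so $p=\bigcup D$ is in $P^*$ by Lemma 2(a),(d). We have $\ell(p)=\sup_{d\in D}\ell(d)$, and so $s(p)=\inf_{d\in D}s(d)$. Since $\dot e$ preserves unions, $\sigma(p)$ is the infimum of $\sigma[D]$. Now $\sigma[D]\in W_{i+1}$ is a subset of $H$ of size less than $\kappa$, and $T$ is $\kappa$-closed. So $\sigma[D]$ has a lower bound in $H$. Hence $\sigma(p)\in H$. ∎

### 4.3. An ultrafilter

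Let $Z=\mathcal P_\kappa\lambda$, which is the same in $W_{i+1}$, $W$ and $W_\theta$.

**Lemma 7.** *In $W$ there are sets $X_p\subseteq Z$, for $p\in Q$, such that for every generic $F\subseteq Q$, the model $W[F]$ contains a fine ultrafilter $U$ on $\mathcal P(Z)^W$ with the following properties.*

(a) *$U$ is closed under intersections of ${<}\kappa$-sequences from $W$, and under diagonal intersections of $\lambda$-sequences from $W$.*

(b) *For all $p\in Q$, we have $X_p\in U$ iff $p\in F$.*

*Proof.* Take an embedding witnessing $\kappa\to\delta$ in $V$. By (S2) it extends to $j:W_i\to M_0$, where $M_0$ is closed under ${<}\delta$-sequences in $W_i$. The definability of the forest gives $j(P(\rho,\kappa)^{W_i})=P$.

**The sets $X_p$.** In $W_i$, fix a list $\langle p_\xi:\xi<\kappa\rangle$ of $P(\rho,\kappa)$. Its image under $j$ is a list $\langle p_\xi:\xi<\delta\rangle$ of $P$. Given $p\in Q$, choose $\xi$ with $p=p_\xi$. Since $\delta=\lambda^+$ in $W$, we can choose there a function $f:\lambda\to\delta$ with $\xi\subseteq\operatorname{ran}f$. Put
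$$X_p=\{z\in Z:\ p_{\operatorname{ot}(f[z]\cap\xi)}\in G\}.$$

**A descending sequence.** Let $F$ and $K$ be as in (1), and work in $W[F]$, where $\delta$ is regular. By (S2), $j$ extends to
$$j:W_{i+1}\to M_1=M_0[c\times K],\qquad j(G)=K,$$
and $M_1$ is closed under ${<}\delta$-sequences. In particular, $z^*=j[\lambda]$ belongs to $j(Z)$.

For $\beta<\delta$, the set $j[H\cap T_\beta]$ lies in $M_1$, where it is directed and has size less than $j(\kappa)=\delta$. Let $m_\beta\in j(T_\beta)$ be its infimum. For $\alpha<\beta$, restriction maps $H\cap T_\beta$ onto $H\cap T_\alpha$ and commutes with infima. Hence $m_\beta{\restriction}j(\alpha)=m_\alpha$.

We construct a descending sequence $\langle r_\beta:\beta<\delta\rangle$ such that:

- $r_\beta\in j(T_\beta)$ and $r_\beta\le m_\beta$;
- $r_\beta$ decides "$z^*\in j(\dot X)$" over $M_1$, for every nice $T_\beta$-name $\dot X\in W_{i+1}$ for a subset of $Z$.

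At stage $\beta$, the sequence constructed so far lies in $M_1$. By $(*)$ and elementarity, $\{r_\alpha:\alpha<\beta\}\cup\{m_\beta\}$ has a lower bound in $j(T_\beta)$. There are fewer than $\delta$ names to consider, since $\delta$ is inaccessible in $W_{i+1}$. So the $\delta$-closure of $j(T_\beta)$ lets us strengthen the lower bound to make all the decisions.

**The ultrafilter.** Say that a sentence *holds eventually* if some $r_\beta$ forces it in $j(T)$ over $M_1$. We use two observations.

- **(E1)** If $W\models\varphi(\tau_1^H,\dots,\tau_n^H)$, then $\varphi(j(\tau_1),\dots,j(\tau_n))$ holds eventually. Indeed, some $h\in H$ forces $\varphi(\tau_1,\dots,\tau_n)$, and $r_\beta\le j(h)$ once $h\in T_\beta$.
- **(E2)** Fewer than $\delta$ sentences that hold eventually are all forced by a single $r_\beta$, since $\delta$ is regular.

With $\dot X$ ranging over $T$-names for subsets of $Z$, put
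$$U=\{\dot X^H:\ \text{“}z^*\in j(\dot X)\text{” holds eventually}\}.$$
By (E1), the defining condition does not depend on the choice of name. By the $\delta$-c.c., every subset of $Z$ in $W$ has a nice $T_\beta$-name for some $\beta$. Together with (E1), this shows that $U$ is an ultrafilter on $\mathcal P(Z)^W$. It is fine because $j(\alpha)\in z^*$ for all $\alpha<\lambda$.

For (a), let $\dot Y$ name a $\lambda$-sequence in $W$ of members of $U$. By (E2), one $r_\beta$ forces $z^*\in j(\dot Y)(j(\alpha))$ for all $\alpha<\lambda$. Since $z^*=j[\lambda]$, it forces $z^*$ into the diagonal intersection of $j(\dot Y)$. So the diagonal intersection of $\dot Y^H$ is in $U$. The same argument handles intersections of length $\eta<\kappa$, because $j(\eta)=j[\eta]$.

For (b), let $\xi$ and $f$ be as in the definition of $X_p$, and let $\dot f$ and $\dot X_p$ be names for $f$ and $X_p$. By (E1) and (E2), eventually $j(\dot f)[z^*]=j[\operatorname{ran}f]$. The intersection of this set with $j(\xi)$ is $j[\xi]$, which has order type $\xi$. Applying (E1) to the definition of $X_p$, we find that eventually
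$$z^*\in j(\dot X_p)\iff p_\xi\in j(G)=K.$$
Hence $X_p\in U$ iff $p\in K$, which by (1) holds iff $p\in F$. ∎

### 4.4. Proof of Theorem 1

In $W$, let $\dot U$ be a $Q$-name for an ultrafilter as in Lemma 7. Let $I$ be the kernel of the Boolean homomorphism
$$\mathcal P(Z)\to B,\qquad X\mapsto\|\check X\in\dot U\|.$$
By Lemma 7, $I$ is a proper, fine, normal, $\kappa$-complete ideal, and the homomorphism sends $X_p$ to the image of $p$ in $B$. So $\mathcal P(Z)/I$ is isomorphic to a subalgebra of $B$ containing the image of $Q$. This subalgebra is dense, so each of its automorphisms extends to $B$. By Lemma 6, $\mathcal P(Z)/I$ is rigid, is $\delta$-c.c., and has a $\mu$-closed dense subset.

It remains to pass to $W_\theta$, which is a $\delta$-closed extension of $W$. In $W$ we have $|Z|=\lambda$ and $2^\lambda=\delta$. The extension adds no $\lambda$-sequences of elements of $W$. So $I$ remains a normal, fine, $\kappa$-complete ideal, its quotient algebra is unchanged, and the dense subset remains $\mu$-closed.

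Suppose some condition of the remaining forcing forces that $\dot\pi$ is a nontrivial automorphism of $\mathcal P(Z)/I$. Strengthen it to decide an element that is moved. The algebra has size at most $\delta$, so we can build in $W$ a descending $\delta$-sequence of conditions deciding, in turn, $\dot\pi(b)$ and $\dot\pi^{-1}(b)$ for every element $b$. These decisions define a nontrivial automorphism in $W$, a contradiction. In the same way, deciding the members of an antichain of size $\delta$ one at a time would give such an antichain in $W$.

Thus $I$ has all the required properties in $W_\theta$. All the objects involved have rank below $\theta$. By Lemma 5, $(V_\theta)^{W_\theta}$ is the model required by Theorem 1. ∎

## 5. A collapse with a unique generic

A variant of the poset gives Eskew's rigid collapse theorem [3, §2], which was not needed above.

**Corollary 8.** *Let $\delta$ be Mahlo and $\mu<\delta$ regular. There is a $\mu$-closed, $\delta$-c.c. poset $P\subseteq V_\delta$ forcing $\delta=\mu^+$, such that every generic $K\subseteq P$ is the only $V$-generic filter on $P$ in $V[K]$.*

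*Proof.* Build the forest with $\mu$ and the inaccessibles above $\mu$ as its nodes, so that $\mu=n_0$ is a root. Let $P$ be $P(\mu,\delta)$ with (P3) replaced by $t(x)=p(x^-)$. The proofs of Lemmas 2 and 3 still apply. They use only the regularity of $\rho$, and children whose threshold equals the label of their parent suffice throughout.

Let $K'\in V[K]$ be $P$-generic over $V$, and put $g=\bigcup K$ and $g'=\bigcup K'$. A witness to $\Phi(\nu)$ in $V[K']$ is also a witness in $V[K]$. So Lemma 3 gives $\operatorname{dom}g'\subseteq\operatorname{dom}g$. Each $\nu\in\operatorname{dom}g'$ has a child $x\in\operatorname{dom}g'$, and then $g'(\nu)=t(x)=g(\nu)$. Thus $K'\subseteq K$, and genericity gives $K'=K$. ∎
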